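# Harish-Chandra bimodules over quantized symplectic singularities: a short proof, including type $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Losev identified the category of Harish-Chandra bimodules with full support over a quantized conical symplectic singularity with the representations of a finite group, provided no two-dimensional slice has type $E_8$. We give a short proof that treats all types at once. It removes the $E_8$ hypothesis, proves Losev's conjecture for Kleinian singularities, and gives a closed formula for the group.

## 1. Introduction

### 1.1. Setting

Let $Y=\operatorname{Spec}A$ be a conical symplectic singularity with bracket of degree $-d$ and smooth locus $U$. Put $\Gamma=\pi_1^{\rm alg}(U)$. Let $\mathcal A$ be a filtered quantization of $A$, with Rees algebra $R=\bigoplus_n\mathcal A_{\le n}\hbar^n$.

An $\mathcal A$-bimodule $B$ is *Harish-Chandra* (HC) if it has a *good filtration*: an exhaustive bimodule filtration, bounded below, such that $[\mathcal A_{\le i},B_{\le j}]\subset B_{\le i+j-d}$ and $\operatorname{gr}B$ is finitely generated over $A$. The *rank* of $B$ is the generic rank of $\operatorname{gr}B$. As in [L1], the category of HC bimodules *with full support* is the Serre quotient $\overline{\rm HC}(\mathcal A)$ of the category of HC bimodules by those of rank zero. It is monoidal under $\otimes_{\mathcal A}$.

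**Kleinian parameters.** Let $L=\mathbb Cx\oplus\mathbb Cy$ and $S=\mathbb C[x,y]$. Let $G\subset {\rm SL}(L)$ be a nontrivial finite subgroup, with averaging idempotent $e$. A *parameter* is a central element $c=\sum c_gg\in\mathbb CG$ with $c_1=1$. Put
$$H_c=(\mathbb C\langle x,y\rangle[h]\#G)/(xy-yx-hc),\qquad R_c=eH_ce,$$
with $\deg x=\deg y=1$ and $\deg h=2$. By [CBH], $H_c$ is $h$-torsion-free, $H_c/hH_c=S\#G$, and $\mathcal A_c=R_c/(h-1)$ is a filtered quantization of $\mathbb C^2/G$.

Let $\tau_0,\dots,\tau_r$ be the irreducible $G$-modules, and let $a_{ij}$ be the multiplicity of $\tau_i$ in $L\otimes\tau_j$; in particular $a_{ii}=0$. Put $\lambda_j=\operatorname{tr}_{\tau_j}(c)/|G|$. By the McKay correspondence, these are the affine simple coroot coordinates on the Cartan space of the type of $G$. The affine Weyl group $W^a$ is generated by the reflections
$$s_i:\quad\lambda_i\mapsto-\lambda_i,\qquad \lambda_j\mapsto\lambda_j+a_{ij}\lambda_i\quad(j\ne i).$$
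(The factor $1/|G|$ is not printed in [L1, §1.2], but is needed to obtain the quantization parameter. For example, the even part of the Weyl algebra has parameter $\pm\frac12$.)

Call $c$ *dominant* if for every $j$ either $\operatorname{Re}\lambda_j>0$, or $\operatorname{Re}\lambda_j=0$ and $\operatorname{Im}\lambda_j\ge0$. Every $W^a$-orbit contains a dominant parameter: move the real part into the closed fundamental alcove, then use its finite stabilizer to adjust the imaginary part.

**Slices.** Choose a point $z_i$ on each codimension two leaf $\mathcal L_i$ of $Y$. The completion of $A$ at $z_i$ is
$$\hat A_i=\mathbb C[[t_1,\dots,t_{\dim Y-2}]]\,\hat\otimes\,\mathbb C[[x,y]]^{G_i}$$
for a Kleinian group $G_i$. By purity, the regular locus of $\operatorname{Spec}\hat A_i$ has étale fundamental group $G_i$. This gives $\varphi_i:G_i\to\Gamma$, defined up to conjugacy.

The completion $\hat R_i$ of $R$ at $z_i$ is a flat deformation of $\hat A_i$, and the decomposition lifts: $\hat R_i$ is the completed tensor product of a formal Weyl algebra and some $R_{c_i}$, with $h=\hbar^d$. The $c_i$ correspond to the components of the quantization parameter of $\mathcal A$. See [L2, Remark 3.6], [L3, Lemma 3.3] and [L4, Theorems 5.3.1 and 6.2.2]. We take this as the definition of the $c_i$.

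### 1.2. The theorem

**Theorem.**

1. *For every Kleinian group $G$ and parameter $c$, there is a smallest normal subgroup $G_c\subset G$ such that $W^ac$ meets $\mathbb CG_c$. If $c^+\in W^ac$ is dominant, then*
$$G_c=\langle\, g\in G: c^+_g\neq0\,\rangle .$$
2. *For every $Y$ and $\mathcal A$, let $\Gamma_{\mathcal A}$ be the normal subgroup of $\Gamma$ generated by the groups $\varphi_i((G_i)_{c_i})$. There is a monoidal equivalence*
$$\overline{\rm HC}(\mathcal A)\simeq\operatorname{Rep}(\Gamma/\Gamma_{\mathcal A}),$$
*which sends $B$ to the monodromy representation of $\operatorname{gr}B|_U$.*

**Previous results.** Losev proved the existence of $G_c$ for $G$ not of type $E_8$, and part 2 when no $G_i$ has type $E_8$ [L1, Theorems 5.1 and 6.1]. The Kleinian statement for all types is [L1, Conjecture 1.1]. The cyclic case is due to Simental [Sim], and applications appear in [LMM]. I know of no other proof of the general theorem.

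The proof in [L1] uses noncommutative periods, quantum jet bundles, regluing of quantizations and restriction functors. For Kleinian singularities it finds the one-dimensional representations by comparison with HC bimodules over $U(\mathfrak g)$. It then makes a case-by-case check and an induction that requires $G$ to be solvable.

**What is new.** The proof below uses none of those tools. It has three parts.

* A quantization lifts uniquely to an étale cover. The HC bimodules are the isotypic components of the global sections of the lift (§§2–3).
* The existence of enough global sections is the stabilization of a chain of commutative modules. This can be tested on slices (§4).
* For a dominant Kleinian parameter, a trace computation determines the group (§5).

The $E_8$ case and the closed formula for $G_c$ are new results. For the binary icosahedral group, $\overline{\rm HC}(\mathcal A_c)$ is $\operatorname{Rep}{\rm SL}_2(\mathbb F_5)$ if $c^+=1$, is $\operatorname{Rep}A_5$ if $c^+\neq1$ is supported on the centre, and is $\operatorname{Vect}$ otherwise.

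The strategy of reducing to slices is Losev's, as is the description of Poisson modules by monodromy [L5, Lemma 3.9]. Lemma 2.1 rests on the well-known étale invariance of Hochschild (co)homology, cf. [WG]. Reflection functors and the use of traces at dominant parameters come from [CBH]. Equation (5.4) is a form of the ADHM equation of [BGK]. We prove each of these in the form we need.

### 1.3. Quoted facts

Besides the definitions above and textbook material, we use the following.

**(F1)** The group $\Gamma$ is finite [Nam]. Let $\tilde U\to U$ be the corresponding Galois cover. Finitely generated linear groups are residually finite, so every local system of finite rank on $\tilde U$ is trivial. In particular $H^1(\tilde U,\mathbb C)=0$, so the algebraic de Rham group $H^1_{\rm dR}(\tilde U)$ vanishes.

**(F2)** The variety $Y$ has finitely many symplectic leaves [Kal]. The support of a finitely generated Poisson $A$-module is a union of leaves. On $U$, such a module is a vector bundle with a flat connection, in which the Hamiltonian field of $a$ acts by $\{a,\cdot\}$.

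**(F3)** The singularities of $Y$ are canonical [Bea]. Hence the normalization of $Y$ in a finite étale cover of $U$ is klt, and so Cohen–Macaulay [KM, 5.20 and 5.22].

**(F4)** Let $Z\subset Y$ be closed and let $M$ be a finitely generated $A$-module. If $Z$ meets the closure of each associated point of $M$ in codimension at least two, then $H^0(Y\setminus Z,M)$ is finitely generated [EGA, 5.11.4].

## 2. Étale lifts

In this section $R$ is any $\hbar$-torsion-free $\mathbb C[\hbar]$-algebra such that $A=R/\hbar R$ is a commutative Noetherian domain. A *lift* of a commutative $A$-algebra $E$ is an $\hbar$-torsion-free, $\hbar$-adically complete algebra $\mathbf E$ with $\mathbf E/\hbar\mathbf E=E$, together with a $\mathbb C[\hbar]$-algebra map $R\to\mathbf E$ lifting $A\to E$.

**Lemma 2.1.** *An étale $A$-algebra $E$ has a lift. If $\mathbf E$ is any lift of $E$, and $\mathbf E'$ is a lift of any commutative $A$-algebra $E'$, then each $A$-algebra map $E\to E'$ lifts uniquely to a map $\mathbf E\to\mathbf E'$ under $R$.*

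*Proof.* We may assume $E\neq0$, so $A\subset E$. Let $M$ be an $E$-module, regarded as a symmetric bimodule. By flatness,
$$HH^*(A,M)=\operatorname{Ext}^*_{E\otimes E}(E\otimes_AE,M).$$
Since $E$ is étale, $E\otimes_AE=E\times E''$. A preimage of $(1,0)$ in $E\otimes E$ acts by $0$ on $E''$ and by $1$ on $M$, so $E''$ contributes nothing. Thus restriction $HH^*(E,M)\to HH^*(A,M)$ is an isomorphism. Therefore the complex $\mathcal K^*(M)$ of Hochschild cochains on $E$ that restrict to zero on $A$ is acyclic. Also $\mathcal K^0(M)=0$.

Write the completion of $R$ as $A[[\hbar]]$ with a star product, and extend that product bilinearly to $E[[\hbar]]$, lifting the product of $E$. The lowest-order term of the associator is a cocycle in $\mathcal K^3(E)$. It can be removed by a correction in $\mathcal K^2(E)$. Iterating gives a lift. The unit of $R$ is a unit for it, being an idempotent congruent to $1$.

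Similarly, choose a $\mathbb C[[\hbar]]$-linear map $\mathbf E\to\mathbf E'$ that lifts $E\to E'$ and is compatible with the maps from $R$. Its lowest-order failure to be multiplicative is a cocycle in $\mathcal K^2(E')$, and can be removed. Finally, the lowest-order difference of two multiplicative lifts is a cocycle in $\mathcal K^1(E')$, hence zero. ∎

We need two supplements.

* If $R$ and $E$ are graded, with $\hbar$ homogeneous, take homogeneous components of all cochains in the proof. Then each $\mathbf E/\hbar^k$ is graded, and lifts of graded maps are graded.
* If $R$ is commutative modulo $\hbar^d$, so is $\mathbf E$. Indeed, if $\mathbf E$ is commutative modulo $\hbar^j$ with $j<d$, then $\hbar^{-j}[\cdot,\cdot]$ induces a biderivation of $E$. It vanishes on $A$, so it is zero.

Now let $U\subset\operatorname{Spec}A$ be open and let $\pi:X\to U$ be finite étale. Applying the lemma on affine opens gives a lift $\mathcal E$ of $\pi_*\mathcal O_X$. Each $\mathcal E_k=\mathcal E/\hbar^k$ is a sheaf, being an iterated extension of copies of $\mathcal E_1=\pi_*\mathcal O_X$. We call the reduction of a section modulo $\hbar$ its *symbol*, and put
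$$I_k=\operatorname{im}\big(H^0(U,\mathcal E_k)\to H^0(U,\mathcal E_1)\big).$$
These form a descending chain of $A$-subalgebras, which we call the *chain of the cover*.

**Lemma 2.2.**

*(a) There are $A$-submodules $0=O_0\subset O_1\subset\cdots$ of $H^1(U,\mathcal E_1)$ with $O_k/O_{k-1}\cong I_k/I_{k+1}$.*

*(b) Let $R\to R'$ be a map of algebras as above, with $A\to A'$ flat. The chain of the pulled-back cover is $A'\otimes_AI_k$.*

*(c) Adjoining an $m$-th root of $\hbar$, and using it as the deformation parameter, replaces $I_k$ by $I_{\lceil k/m\rceil}$.*

*Proof.* (a) Let $\delta_k:H^0(\mathcal E_k)\to H^1(\mathcal E_1)$ be the connecting map of
$$0\to\mathcal E_1\xrightarrow{\hbar^k}\mathcal E_{k+1}\to\mathcal E_k\to0,$$
and let $O_k$ be its image. The kernel of $H^0(\mathcal E_k)\to I_k$ is $\hbar H^0(\mathcal E_{k-1})$, and $\delta_k\circ\hbar=\delta_{k-1}$. So $\delta_k$ induces an $A$-linear map
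$$\bar\delta_k:I_k\to H^1(\mathcal E_1)/O_{k-1}$$
with kernel $I_{k+1}$ and image $O_k/O_{k-1}$.

(b) Lemma 2.1 gives compatible maps from the sheaves $\mathcal E_k$ to their counterparts for $R'$. The groups $H^*(\mathcal E_1)$ commute with flat base change. By induction on $k$, so do $\bar\delta_k$, its kernel and its image.

(c) The new lift is obtained by adjoining the same root to $\mathcal E$. ∎

## 3. The equivalence

Return to the setting of §1.1. Multiplying all degrees by a positive integer does not change the class of HC bimodules, and only adjoins a root of $\hbar$ to $R$. So we may assume that the $\mathbb C^\times$-action lifts to $\tilde U$. Then $\tilde A=\mathbb C[\tilde U]$ is a positively graded normal domain, finite over $A$.

Let $\mathcal E$ and $I_k$ belong to the cover $\tilde U\to U$. By Lemma 2.1, $\Gamma$ acts on $\mathcal E$. The operators $\hbar^{-d}[a,\cdot]$, for $a\in R$, act on each $\mathcal E_k$, so the $I_k$ are Poisson $A$-modules. Put
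$$I=\bigcap_kI_k,\qquad \tilde R=\bigoplus_n\varprojlim_kH^0(U,\mathcal E_k)_n,\qquad\tilde{\mathcal A}=\tilde R/(\hbar-1).$$
The spaces $H^0(U,\mathcal E_k)_n$ are finite-dimensional, so the Mittag-Leffler condition holds in each degree. Hence $\operatorname{gr}\tilde{\mathcal A}=\tilde R/\hbar\tilde R=I$. In particular $\tilde{\mathcal A}^\Gamma=\mathcal A$.

**Let $N$ be the kernel of the action of $\Gamma$ on $I$.** By Galois theory, $I$ and $\tilde A^N$ have the same fraction field. Thus $\tilde A^N/I$ is a torsion Poisson module, and (F2) gives
$$I|_U=\tilde A^N|_U.\tag{3.1}$$

For $V\in\operatorname{Rep}\Gamma$ put $B(V)=(V\otimes\tilde{\mathcal A})^\Gamma$. This is a HC bimodule. Its associated graded module $(V\otimes I)^\Gamma$ is torsion-free, and restricts on $U$ to the flat bundle with monodromy $V^N$.

**Proposition 3.1.** *The functor $V\mapsto B(V)$ is a monoidal equivalence $\operatorname{Rep}(\Gamma/N)\to\overline{\rm HC}(\mathcal A)$. A HC bimodule $B$ corresponds to the monodromy representation of $\operatorname{gr}B|_U$. In particular, $N$ acts trivially in this representation.*

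*Proof.* Note that a filtered map of HC bimodules whose associated graded map is generically bijective becomes an isomorphism in $\overline{\rm HC}(\mathcal A)$.

*Step 1: monoidal structure.* Multiplication gives maps $B(V)\otimes_{\mathcal A}B(V')\to B(V\otimes V')$, compatible with associativity and units. In
$$\operatorname{gr}B(V)\otimes_A\operatorname{gr}B(V')\twoheadrightarrow\operatorname{gr}\big(B(V)\otimes_{\mathcal A}B(V')\big)\to\operatorname{gr}B(V\otimes V')$$
the composite is bijective over $U$, so the second map is too.

*Step 2: full faithfulness.* Faithfulness is clear on associated graded modules. Since $B(V')$ has no nonzero subbimodule of rank zero, a morphism $B(V)\to B(V')$ in the quotient category is represented by a map $\phi:B'\to B(V')$, where $B'\subset B(V)$ has full rank.

If $\phi\ne0$, let $s$ be the least integer such that $\phi$ raises filtration degrees by at most $s$. The induced map $\operatorname{gr}B'\to\operatorname{gr}B(V')$ is a nonzero Poisson map of degree $s$. On $U$ it is a map of flat bundles, so it is given by some $\psi\in\operatorname{Hom}_\Gamma(V,V')$. This forces $s=0$. Now $\phi-B(\psi)$ lowers filtration degrees, so the same argument shows that it is zero.

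*Step 3: classical solutions.* Let $B$ be a HC bimodule, with Rees bimodule $B_\hbar$ and $M=\operatorname{gr}B$. Let $T$ be the space of Poisson $A$-module maps from $M$ to the holomorphic functions on $\tilde U$. These are the flat sections of the dual of the pull-back of $M|_U$, so $\dim T=\operatorname{rank}B$ by (F1).

The group $\mathbb C^\times$ acts holomorphically on $T$, so $T$ is spanned by homogeneous maps. A homogeneous holomorphic function on $\tilde U$ extends to $\operatorname{Spec}\tilde A$ by normality, and lies in $\tilde A$ by Taylor expansion at the vertex. Hence $T\subset\operatorname{Hom}_A(M,\tilde A)$. The monodromy representation is $V=T^*$, and evaluation
$$M\to(V\otimes\tilde A)^\Gamma\tag{3.2}$$
is an isomorphism over $U$.

*Step 4: every homogeneous $\phi_1\in T$ lifts to a bimodule map $B_\hbar\to\tilde R$.* Let $\mathcal M$ and $\mathcal M_k$ be the sheaves of right $R$-module maps from $B_\hbar$ to $\mathcal E$ and $\mathcal E_k$. For affine $U_0\subset U$ we have
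$$\operatorname{Ext}^1_R(B_\hbar,\mathcal E_1(U_0))=\operatorname{Ext}^1_A(M,\mathcal E_1(U_0))=0,$$
because $M$ is locally free on $U$. Hence $\mathcal M_k(U_0)=\mathcal M(U_0)/\hbar^k$.

The sheaf $\mathcal M$ is an $R$-bimodule, and
$$(a\phi-\phi a)(b)=[a,\phi(b)]-\phi([a,b])$$
is divisible by $\hbar^d$. Put $\{a,\phi\}=\hbar^{-d}(a\phi-\phi a)$. Modulo $\hbar$ this is the natural connection on $\mathcal M_1\cong T\otimes\mathcal E_1$. By (F1),
$$H^1_{\rm dR}(U,\mathcal M_1)=T\otimes H^1_{\rm dR}(\tilde U)=0.$$

Suppose $\phi_k\in H^0(\mathcal M_k)$ satisfies $\{a,\phi_k\}=0$ for all $a\in R$. Choose lifts $\psi_\mu\in\mathcal M(U_\mu)$ on an affine cover, and write
$$\{a,\psi_\mu\}=\hbar^k\theta_\mu(a),\qquad\psi_\mu-\psi_\nu=\hbar^k\eta_{\mu\nu}.$$
Modulo $\hbar$, the map $\theta_\mu$ is a derivation of $A$. The symplectic form turns it into an $\mathcal M_1$-valued $1$-form, which is closed by the Jacobi identity. Moreover $\theta_\mu-\theta_\nu=\nabla\eta_{\mu\nu}$ modulo $\hbar$.

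So $(\theta,\eta)$ reduces to a Čech–de Rham $1$-cocycle, which is the coboundary of some $(u_\mu)$. The sections $\psi_\mu-\hbar^ku_\mu$ glue to a lift $\phi_{k+1}$ of $\phi_k$ with $\{a,\phi_{k+1}\}=0$. The limit of the $\phi_k$ is a bimodule map. Its homogeneous component of degree $\deg\phi_1$ is the required lift.

*Step 5: essential surjectivity.* Lift a homogeneous basis of $T$ and average over $\Gamma$. This lifts (3.2) to a bimodule map $B_\hbar\to(V\otimes\tilde R)^\Gamma$. So (3.2) lands in $(V\otimes I)^\Gamma$, which has rank $\dim V^N$. Therefore $V=V^N$. Setting $\hbar=1$ gives a map $B\to B(V)$ that is an isomorphism in $\overline{\rm HC}(\mathcal A)$. ∎

It remains to compute $N$. For $\mathcal A=\mathcal A_c$ we have $\Gamma=G$ and $\tilde A=S$, and we write $N(c)$ and $I(c)$ for $N$ and $I$.

## 4. Reduction to slices

Let $K\subset\Gamma$ be a normal subgroup. The lift for the cover $\tilde U/K\to U$ is $\mathcal E^K$, so its chain is $I_k^K$.

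**Lemma 4.1.** *We have $N\subset K$ if and only if the chain $I_k^K$ stabilizes after localization at each $z_i$.*

*Proof.* If $N\subset K$, then $\tilde A^K/I^K$ is supported off $U$ by (3.1). So it has finite length at the generic point of each $\mathcal L_i$. For large $k$, the module $I_k^K/I_{k+1}^K$ therefore vanishes at that point, and by (F2) on all of $\mathcal L_i$.

Conversely, suppose the localized chains stabilize. Let $Z$ be the union of the leaves of codimension at least four. By (F2) and Lemma 2.2(a), there is $m$ such that $O_k=O_m$ on $Y\setminus Z$ for all $k\ge m$. Here the $O_k$ are finitely generated submodules of
$$H^1(U,\mathcal E_1^K)=H^2_{Y\setminus U}(\tilde A^K).$$

By (F3), $H^j_{Y\setminus U}(\tilde A^K)=0$ for $j<2$. So the part of the displayed module supported on a closed subset $Z'\subset Y\setminus U$ is $H^2_{Z'}(\tilde A^K)$. By (F3) again, this vanishes if $\operatorname{codim}Z'\ge3$. Thus every associated point of $O_k$ is the generic point of some $\mathcal L_i$. Consequently
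$$O_k\subset H^0(Y\setminus Z,O_k)=H^0(Y\setminus Z,O_m)\qquad(k\ge m).$$

The last module is finitely generated by (F4). So the $O_k$ stabilize, and $I^K=I_k^K$ for large $k$. As the $O_k$ are supported off $U$, we get $I^K|_U=\tilde A^K|_U$. Hence $N$ fixes $\tilde A^K$, that is, $N\subset K$. ∎

**Proposition 4.2.** *The group $N$ is the normal subgroup generated by the groups $\varphi_i(N(c_i))$.*

*Proof.* Consider the maps
$$R\longrightarrow\hat R_i\longleftarrow R_{c_i}[\hbar]/(\hbar^d-h).$$
Modulo $\hbar$ both are flat. They become faithfully flat after localizing their sources at $z_i$ and at the origin, respectively. Both smooth loci pull back to the regular locus of $\operatorname{Spec}\hat A_i$.

By the definition of $\varphi_i$, the pull-back of the cover $\tilde U/K$ is a disjoint union of copies of the pull-back of $(\mathbb C^2\setminus0)/\varphi_i^{-1}(K)$. By Lemma 2.2(b),(c), the chain of the first cover stabilizes at $z_i$ exactly when the chain of the second stabilizes at the origin. Applying Lemma 4.1 to $Y$ and to each $\mathbb C^2/G_i$ gives
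$$N\subset K\iff N(c_i)\subset\varphi_i^{-1}(K)\ \text{ for all }i.\qquad∎$$

## 5. Kleinian singularities

Now $A=S^G$ and $U=(\mathbb C^2\setminus0)/G$. By Lemma 2.2(c), we may use $R_c$ and $h$ in place of the Rees algebra and $\hbar$.

**Lemma 5.1.** *If $K\subset G$ is normal and $c\in\mathbb CK$, then $N(c)\subset K$.*

*Proof.* Let $R'$ be the algebra defined like $R_c$, but for the group $K$. It deforms $S^K$, and $G$ acts on it by conjugation. Multiplication by $e$ is an isomorphism $(R')^G\to R_c$, as one sees modulo $h$. So $R'/(h-1)$ is a HC $\mathcal A_c$-bimodule with associated graded module $S^K$. Its monodromy is $\mathbb C[G/K]$, and Proposition 3.1 applies. ∎

For the rest of this section put $K=N(c)$, and let $\mathcal E$ be the lift for the cover $(\mathbb C^2\setminus0)/K\to U$. The symbols of its global sections form $I(c)$, which agrees with $S^K$ over $U$.

The next two proofs share a construction. Let $P$ be a finitely generated $h$-torsion-free right $R_c$-module such that $\bar P=P/hP$ is locally free on $U$. On affine opens,
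$$\operatorname{Tor}_1^{R_c}(P,\mathcal E_1)=\operatorname{Tor}_1^A(\bar P,\mathcal E_1)=0.$$
So $P\otimes_{R_c}\mathcal E_k$ is flat over $\mathbb C[h]/h^k$ and projective modulo $h$, hence projective over $\mathcal E_k$. Therefore
$$\mathcal F=\varprojlim_k\mathcal F_k,\qquad\mathcal F_k=\mathcal End_{\mathcal E_k}(P\otimes_{R_c}\mathcal E_k),$$
is a flat deformation of $\mathcal F_1=\mathcal End(\bar P)\otimes\mathcal E_1$. It receives a homomorphism from $\operatorname{End}_{R_c}(P)$. It also has the global sections
$$p'\otimes u\ \mapsto\ p\otimes s\,p^*(p')\,u\qquad\big(p\in P,\ s\in H^0(\mathcal E),\ p^*\in\operatorname{Hom}_{R_c}(P,R_c)\big).\tag{5.1}$$

For $P=H_ce$, left multiplication by $eH_c$ supplies functionals $p^*$. Modulo $h$ they give, up to a scalar, the trace form $S\times S\to A$, which is perfect over $U$.

**Lemma 5.2.** *The group $N(c)$ depends only on the orbit $W^ac$.*

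*Proof.* For a $G$-module $M$ with an equivariant action of $L$, define $G$-maps
$$\alpha:L\otimes M\to M,\quad v\otimes m\mapsto vm,$$
$$\beta:M\to L\otimes M,\quad m\mapsto x\otimes ym-y\otimes xm.$$
Then $[x,y]=\alpha\beta=-\operatorname{tr}_L(\beta\alpha)$, where $\operatorname{tr}_L$ is the partial trace. In this proof a subscript $i$ denotes the $\tau_i$-isotypic part. Since $a_{ii}=0$, the space $(L\otimes M)_i$ does not involve $M_i$. The maps $\alpha_i$ and $\beta_i$ encode the components of the action going into and out of $M_i$.

Take $M=H_ce$. Let $t$ be the scalar by which $c$ acts on $\tau_i$, so that $\alpha_i\beta_i=th$. Form $M'$ by replacing $M_i$ with $\ker\alpha_i$, the map $\beta_i$ with the inclusion, and $\alpha_i$ with $\beta_i\alpha_i-th$.

On $M'_i$ we get $[x,y]=-th$. On $M_j$, for $j\ne i$, the operator $[x,y]$ increases by $th$ times the partial trace of the projector onto $(L\otimes M_j)_i$. This increase is $th\,a_{ij}\dim\tau_i/\dim\tau_j$. Hence $M'$ is an $H_{s_ic}$-$R_c$-bimodule.

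The Koszul sequence $0\to S\xrightarrow{\beta}L\otimes S\xrightarrow{\alpha}S$ is exact. So $M'/hM'$ embeds in $S$, by $\beta^{-1}$ on the $\tau_i$-part and by the identity elsewhere. The embedding respects both actions. Its cokernel is $\tau_i$-isotypic, hence is killed by $L$.

Thus $P=eM'$ is an $R_{s_ic}$-$R_c$-bimodule, and $\bar P$ is an ideal of finite codimension in $A$. For this $P$ we have $\mathcal F_1=\mathcal E_1$. By Lemma 2.1, $\mathcal F$ is the lift of our cover for the algebra $R_{s_ic}$.

The right module $P$ lies in a finite sum of copies of $H_ce$, and this inclusion remains injective modulo $h$. So the trace form provides $p$ and $p^*$ such that $p^*(p)$ has nonzero symbol $a\in A$. The sections (5.1) show that $aI(c)\subset I(s_ic)$. Hence $N(s_ic)\subset N(c)$, and equality follows from $s_i^2=1$. ∎

**Proposition 5.3.** *If $c$ is dominant, then $c\in\mathbb CN(c)$.*

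*Proof.* Let $F$ be the algebra of functions on $G/K$, and let $\Lambda=F\#G$. This is a finite-dimensional semisimple algebra. For $f\in F$ we have $[c,f]=\sum_gc_g(g(f)-f)g$. So it suffices to show that $c$ commutes with $F$.

*Step 1: a Čech complex.* Take $P=H_ce$, so that $\bar P=S$. The group $G$ acts freely on $\mathbb C^2\setminus0$. Hence over $U$ we have $\operatorname{End}_A(S)=S\#G$ and $S\otimes_AS^K=S\otimes F$, the latter by $s\otimes s'\mapsto(gK\mapsto s\,g(s'))$. Thus $\mathcal F_1$ is the restriction to $U$ of
$$(S\otimes F)\#G=S\otimes\Lambda,$$
and $H_c\to\mathcal F$ reduces to the obvious inclusion. The symbols of the sections (5.1) span an $A$-submodule of $S\otimes\Lambda$ that is everything over $U$. It therefore has finite codimension.

Cover $U$ by two $\mathbb C^\times$-stable affine opens. Let $\delta:C^0\to C^1$ be the Čech complex of $\mathcal F$, with the limit over $k$ taken in each degree. It is a graded $h$-torsion-free complex of $H_c$-bimodules, and $\delta$ is a derivation of the algebra $C^0$. We have $C/hC=\bar C\otimes\Lambda$, where the degree $n$ part of $\bar C$ computes $H^*(\mathbb P^1,\mathcal O(n))$. With $Q=\operatorname{coker}\delta$, there are exact sequences
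$$(\ker\delta)_n\to S_n\otimes\Lambda\to Q_{n-2}\xrightarrow{h}Q_n\to H^1(\mathbb P^1,\mathcal O(n))\otimes\Lambda\to0.\tag{5.2}$$

By the finite codimension just noted, the kernel of $h$ on $Q$ is finite-dimensional. Let $D\subset Q$ be the submodule of elements killed by a power of $h$. Then each $D_n$ is finite-dimensional. Taking $n=-1$ in (5.2) shows that $h:Q_{-3}\to Q_{-1}$ is bijective, and hence so is $h:D_{-3}\to D_{-1}$.

*Step 2: a residue and a derivation.* Let $\omega\in\bar C^1_{-2}$ represent a generator of $H^1(\mathbb P^1,\mathcal O(-2))$. Its class is $G$-invariant, as $G\subset{\rm SL}_2$. Since $\mathcal O(-1)$ has no cohomology, for each $v\in L$ there is a unique $b(v)\in\bar C^0_{-1}$ with $\delta b(v)=v\omega$.

The cochain $xb(y)-yb(x)$ is a cocycle of degree zero, hence a constant. If it were zero, we would have $b(x)=xu$ and $b(y)=yu$ for some cochain $u$, and then $\omega=\delta u$. So we may rescale $\omega$ to arrange
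$$xb(y)-yb(x)=1.\tag{5.3}$$

The cases $n=0$ and $n=-2$ of (5.2) give maps
$$\iota:\Lambda\to D_{-2},\qquad\rho:D_{-2}\to[\omega]\otimes\Lambda=\Lambda.$$
Explicitly, $\iota(w)=[h^{-1}\delta u]$ for any lift $u\in C^0_0$ of $w$. The map $\rho$ is reduction modulo $h$, and is left $G$-linear. Since $\delta$ is a derivation and $[\omega]$ is invariant,
$$\partial=\rho\iota$$
is a derivation of $\Lambda$. Derivations of a semisimple algebra are inner, so $\operatorname{tr}\partial=0$.

*Step 3: the trace.* We claim that, for the left action on $D_{-2}$,
$$c-xh^{-1}y+yh^{-1}x=\iota\rho.\tag{5.4}$$
Represent a class in $D_{-2}$ by a cochain $q$ with symbol $\omega w$, where $w=\rho[q]$. For $v=x,y$ choose $u_v\in C^0_{-1}$ with symbol $b(v)w$. Then $vq=\delta u_v+hq_v$, where $q_v$ represents $h^{-1}v[q]$. Therefore
$$h(cq-xq_y+yq_x)=\delta(xu_y-yu_x).$$
By (5.3), $xu_y-yu_x$ lifts $w$. This proves (5.4).

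On $D_{-1}$ we have $c=(xy-yx)h^{-1}$. Add the trace of this identity to the trace of (5.4). The terms involving $x$ and $y$ cancel by cyclicity, leaving
$$\operatorname{tr}\big(c\,|\,D_{-2}\oplus D_{-1}\big)=\operatorname{tr}(\iota\rho)=\operatorname{tr}\partial=0.$$
The left side is $|G|\sum_jm_j\lambda_j$, where $m_j\ge0$ is the multiplicity of $\tau_j$. Dominance forces $m_j\lambda_j=0$ for every $j$. So $c$ kills $D_{-2}$, and hence
$$c\cdot\partial(\Lambda)=0.\tag{5.5}$$

*Step 4: a formula for $[c,f]$.* Let $f\in F$, and write $\partial f=\sum_gf_g\,g$ with $f_g\in F$. Choose a lift $u\in C^0_0$ of $f$ such that $\delta u=hq$, where $q$ has symbol $\omega\,\partial f$.

For $v\in L$ we can write $[v,u]=hp_v$, since $v$ commutes with $f$. Then $\delta p_v=[v,q]$ has symbol $\sum_g(v-g(v))\,\omega f_g\,g$. So $p_v$ has symbol $\sum_gb(v-g(v))f_g\,g$.

The Jacobi identity gives $[c,u]=[x,p_y]-[y,p_x]$. Taking symbols and using (5.3), we obtain
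$$
\begin{aligned}
[c,f]&=\sum_g\Big((x-g(x))\,b(y-g(y))-(y-g(y))\,b(x-g(x))\Big)f_g\,g\\
&=\sum_g\det(1-g)\,f_g\,g.
\end{aligned}\tag{5.6}
$$

*Step 5: positivity.* By (5.5) and the Leibniz rule,
$$cw\,\partial w'=c\,\partial(ww')-c\,(\partial w)w'=0\qquad(w,w'\in\Lambda).$$
So the ideal $\Lambda c\Lambda$ annihilates $\partial f$ from the left.

The involution $(fg)^*=g^{-1}\bar f$, where the bar is complex conjugation, makes $\Lambda$ a finite-dimensional $C^*$-algebra. Its two-sided ideals are therefore $*$-stable, and we get $[c,f]^*\,\partial f=0$. By (5.6), the coefficient of $1\in G$ in this product is the function
$$\sum_g\det(1-g)\;g^{-1}\big(|f_g|^2\big).$$
If $g\ne1$ has eigenvalues $\zeta^{\pm1}$, then $\det(1-g)=|1-\zeta|^2>0$. Hence $f_g=0$ for all $g\ne1$, and (5.6) gives $[c,f]=0$. ∎

## 6. Proof of the theorem

Let $c^+\in W^ac$ be dominant. By Lemma 5.2 and Proposition 5.3, $c^+\in\mathbb CN(c)$. Conversely, if $K$ is normal and $W^ac$ meets $\mathbb CK$, then $N(c)\subset K$ by Lemmas 5.1 and 5.2. So the smallest such subgroup $G_c$ exists and equals $N(c)$.

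The support of $c^+$ generates a normal subgroup contained in $G_c$, whose group algebra meets $W^ac$. This subgroup therefore equals $G_c$. This proves part 1.

Proposition 4.2 now gives $N=\Gamma_{\mathcal A}$, and Proposition 3.1 gives part 2. ∎

**Remark.** As in [L1], the irreducible objects classified here are those of $\overline{\rm HC}(\mathcal A)$. Suppose that $\mathcal A$ has a smallest nonzero two-sided ideal $J$. By [L5] this holds when $Y$ has a symplectic resolution, and so for all Kleinian singularities. Then each irreducible object has a unique representative that is simple as a bimodule, namely $JB(V)$.

Indeed, $J$ kills every HC bimodule of rank zero, so for irreducible $V$ the bimodule $JB(V)$ lies in every nonzero subbimodule of $B(V)$. Conversely, by Step 5 of Proposition 3.1, every simple HC bimodule of positive rank embeds in such a $B(V)$.

## References

[Bea] A. Beauville, *Symplectic singularities*, Invent. Math. 139 (2000).

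[BGK] V. Baranovsky, V. Ginzburg, A. Kuznetsov, *Quiver varieties and a noncommutative $\mathbb P^2$*, Compositio Math. 134 (2002); arXiv:math/0103068.

[CBH] W. Crawley-Boevey, M. P. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998).

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, seconde partie*, Publ. Math. IHÉS 24 (1965).

[Kal] D. Kaledin, *Symplectic singularities from the Poisson point of view*, J. reine angew. Math. 600 (2006).

[KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.

[L1] I. Losev, *Harish-Chandra bimodules over quantized symplectic singularities*, arXiv:1810.07625.

[L2] I. Losev, *Deformations of symplectic singularities and orbit method for semisimple Lie algebras*, Selecta Math. 28 (2022); arXiv:1605.00592.

[L3] I. Losev, *Wall-crossing functors for quantized symplectic resolutions: perversity and partial Ringel dualities*, arXiv:1604.06678.

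[L4] I. Losev, *Isomorphisms of quantizations via quantization of resolutions*, Adv. Math. 231 (2012).

[L5] I. Losev, *Bernstein inequality and holonomic modules* (with an appendix joint with P. Etingof), Adv. Math. 308 (2017); arXiv:1501.01260.

[LMM] I. Losev, L. Mason-Brown, D. Matvieievskyi, *Unipotent ideals and Harish-Chandra bimodules*, arXiv:2108.03453.

[Nam] Y. Namikawa, *Fundamental groups of symplectic singularities*, in *Higher Dimensional Algebraic Geometry*, Adv. Stud. Pure Math. 74 (2017).

[Sim] J. Simental, *Harish-Chandra bimodules over rational Cherednik algebras*, Adv. Math. 317 (2017).

[WG] C. Weibel, S. Geller, *Étale descent for Hochschild and cyclic homology*, Comment. Math. Helv. 66 (1991).
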